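\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mcM}{\mathcal{M}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcG}{\mathcal{G}}
\newcommand{\mcH}{\mathcal{H}}
\newcommand{\mft}{\mathfrak{t}}
\newcommand{\mfm}{\mathfrak{m}}
\newcommand{\mfp}{\mathfrak{p}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{The isomorphism problem for Coulomb branches}
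\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Coulomb branch of a gauge theory is an affine Poisson variety built from a
reductive group and a representation. We determine when two good theories, with
arbitrary gauge groups, have isomorphic Coulomb branches, under a lower bound
on monopole degrees which we show to be sharp. This happens exactly when their
cocharacter lattices, Weyl groups, and monopole degrees agree. As a corollary,
a good framed quiver satisfying the bound is determined by its Coulomb branch,
among all good framed quivers, up to Whitney's moves on graphs.
\end{abstract}
\maketitle

\section{Introduction}

Coulomb branches are one of the main sources of symplectic singularities in
representation theory and mathematical physics. A \textbf{theory} is a pair
$(G,N)$, where $G$ is a nontrivial connected reductive group over $\C$ and $N$
is a finite-dimensional representation of $G$. Braverman, Finkelberg, and
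Nakajima \cite{BFN18} attach to each theory an affine Poisson variety
$\mcM(G,N)$, called its \textbf{Coulomb branch}. Hypertoric varieties and
slices in affine Grassmannians of type ADE arise in this way, and general
quivers give the Kac-Moody analogues of these slices \cite{BFN19}.

Different theories can have the same Coulomb branch, and this paper is about
the problem of finding all such coincidences. When $G$ is a torus, this is the
classification of affine hypertoric varieties, studied by Arbo and Proudfoot
\cite{AP16} and Nagaoka \cite{Nag21}. In the non-abelian case, Bourget,
Lamouret, Moura Soys\"uren, and Sperling consider the problem for quivers whose
Coulomb branch has an isolated singularity \cite{BLSS25}. The isolated
singularities among affine Grassmannian slices were described by Malkin,
Ostrik, and Vybornov \cite{MOV05}, and their conjecture that certain of these
are inequivalent was proved by Juteau \cite{Jut08}. In general, the Hasse
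diagram of symplectic leaves is not enough to separate Coulomb branches
\cite[Appendix A]{GH20}, and theories with the same Coulomb branch can have
different Higgs branches \cite{HL26}. Here we solve the problem for arbitrary
$G$ and $N$, subject to a numerical condition that, for an almost simple group,
excludes only finitely many representations up to trivial summands.

We need some notation to state the answer. Fix a maximal torus of $G$, with Lie
algebra $\mft$, cocharacter lattice $Y\subset\mft$, and Weyl group $W$.
Throughout, $\chi$ runs over the nonzero weights of $N$, counted with
multiplicity, and $\alpha$ runs over all roots of $G$. The \textbf{monopole
degree} \cite{GW09,CHZ14} is the even, $W$-invariant function
\begin{equation*}
  \Delta(m):=\frac12\sum_\chi|\chi(m)|-\frac12\sum_\alpha|\alpha(m)|,
  \qquad m\in Y.
\end{equation*}
The theory is \textbf{good} if $\Delta(m)\geq1$ for all $m\neq0$. In this case
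$\mcM(G,N)$ is a cone, and we denote its vertex by $o$. Let $Y_0\subseteq Y$ be
the cocharacter lattice of $[G,G]$. The \textbf{gap} of a good theory is
\begin{equation*}
  \gamma(G,N):=\min\{\Delta(m):m\in Y_0,\ m\neq0\},
\end{equation*}
with $\gamma=\infty$ if $G$ is a torus. Since $\sum_\chi\chi$ vanishes on
$Y_0$, a finite gap is a positive integer.

\begin{example}\label{Ex:surfaces}
Suppose $G$ is $\C^*$ or $SL_2$, so that weights are integers, and let
$n=\sum_\chi|\chi|$. If $G=\C^*$, then $\Delta(m)=n|m|/2$, and a good theory
gives the Kleinian singularity $A_{n-1}$. If $G=SL_2$, then
$\Delta(m)=(n/2-2)|m|$, and a good theory gives the Kleinian singularity
$D_{n/2}$ \cite[Theorem 4.1 and Lemma 6.9]{BFN18}. So the Coulomb branch
forgets the individual weights of $N$. It remembers $W$ and $\Delta$, apart
from the coincidence $D_3=A_3$, in which the $SL_2$ theory has gap $1$.
\end{example}

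This example leads to the following definition.

\begin{defn}\label{D:equiv}
Two theories $(G,N)$ and $(G',N')$ are \textbf{monopole equivalent} if there is
an isomorphism of lattices $\tau:Y\to Y'$ such that
\begin{enumerate}[(a)]
  \item $\tau W\tau^{-1}=W'$, and
  \item $\Delta'(\tau(m))=\Delta(m)$ for all $m\in Y$.
\end{enumerate}
\end{defn}

Two singularities are \textbf{smoothly equivalent} if their analytic germs
become isomorphic after each is multiplied by a smooth germ. Our main theorem
is:

\begin{thm}\label{T:iso}
Let $(G,N)$ and $(G',N')$ be good theories with $\gamma(G,N)\geq3$ and
$\gamma(G',N')\geq2$. The following conditions are equivalent.
\begin{enumerate}
  \item The two theories are monopole equivalent.
  \item $\mcM(G,N)$ and $\mcM(G',N')$ are isomorphic as graded Poisson
  varieties.
  \item $\mcM(G,N)$ and $\mcM(G',N')$ are isomorphic as algebraic varieties.
  \item The singularities of $\mcM(G,N)$ and $\mcM(G',N')$ at their vertices
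  are smoothly equivalent.
\end{enumerate}
\end{thm}

Condition (1) implies condition (2) for all theories. This direction is close
to the descriptions of Coulomb branches by Teleman \cite{Tel21} and by
Bielawski and Foscolo \cite{BF23}, who construct them from hypertoric data with
a Weyl group action. We include a direct proof in the form we need. The main
content of the theorem is the converse. Every Coulomb branch comes with an
integrable system $\mcM(G,N)\to\mft/W$, and we show that this map can be
recovered from the singularity alone.

Neither bound in Theorem \ref{T:iso} can be lowered. Example \ref{Ex:surfaces}
shows this for the second bound, and the next example shows it for the first.

\begin{example}\label{Ex:sharp}
Let $V=\C^2$, and consider
\begin{equation*}
  (G,N)=(GL_2,\ V^{\oplus4})\quad\text{and}\quad
  (G',N')=(\C^*\times SL_2,\ (\C_1\otimes V)\oplus V^{\oplus3}),
\end{equation*}
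where $\C_1$ is the weight one character of $\C^*$. Then
\begin{equation*}
  \Delta(k,l)=2|k|+2|l|-|k-l|\quad\text{and}\quad
  \Delta'(k,l)=\max(|k|,|l|)+|l|,
\end{equation*}
so both theories are good with gap $2$. They are not monopole equivalent,
because $W'$ acts trivially on $Y'/2Y'$ while $W$ acts nontrivially on $Y/2Y$.
Nevertheless, their Coulomb branches are isomorphic. This is expected from
\cite{GW09} and the isomorphism $\mathfrak{sl}_4\cong\mathfrak{so}_6$, and we
verify it in Subsection \ref{SS:sharp}.
\end{example}

We do not classify the exceptional isomorphisms outside the range of Theorem
\ref{T:iso}.

\subsection{Examples and applications of Theorem \ref{T:iso}}

We first check that the hypothesis is a mild one.

\begin{example}
Let $G$ be almost simple, and fix a $W$-invariant Euclidean norm. Since $W$
acts irreducibly, there is $c>0$ such that the average of $|\chi(wm)|$ over
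$w\in W$ is at least $c\|\chi\|\|m\|$. Therefore
\begin{equation*}
  2\Delta(m)\geq\Big(c\sum_\chi\|\chi\|-\sum_\alpha\|\alpha\|\Big)\|m\|.
\end{equation*}
So all but finitely many representations without trivial summands give good
theories of gap at least $3$.
\end{example}

The Coulomb branch need not determine the group. For instance, $SO_{2n+1}$ with
$k$ copies of $\C^{2n+1}$ is monopole equivalent to $Sp_{2n}$ with $k+1$ copies
of $\C^{2n}$. Outside of types B and C, all coincidences come from the Adams
operations $\psi^k$ on the representation ring $R(G)$.

\begin{cor}\label{C:adams}
In the setting of Theorem \ref{T:iso}, suppose that no reflection in $W$ acts
trivially on $Y/2Y$. Then $\mcM(G,N)\cong\mcM(G',N')$ if and only if there is
an isomorphism $G\cong G'$ under which $[N]-[N']$ lies in the additive subgroup
of $R(G)$ generated by the elements $\psi^k(V)-|k|V$, for $k\in\Z$ and
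$V\in R(G)$.
\end{cor}
\begin{proof}
For a reflection $s$ we have $1-s=\alpha\otimes\alpha^\vee$ and
$\alpha(\alpha^\vee)=2$. If $1-s$ is not divisible by $2$, then $\alpha$ and
$\alpha^\vee$ are primitive, so $s$ determines them up to a common sign. Hence
a monopole equivalence is an isomorphism of root data, and comes from an
isomorphism of groups.

It remains to find the kernel of the additive map sending $N$ to the function
$\sum_\chi|\chi|$. The kernel contains the given elements. Modulo these
elements, $R(G)$ is generated by $W$-orbit sums of primitive weights, one for
each $W$-orbit of rational hyperplanes. The corresponding functions are
linearly independent, since they fail to be smooth along different hyperplanes.
\end{proof}

For example, the case $k=2$ exchanges $\Sym^2V$ with
$\Lambda^2V\oplus V^{\oplus2}$.

Our second application is to quivers. By a \textbf{weighted graph} $\Gamma$ we
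mean a finite connected graph with at least two vertices, no loops, and
$a_{ij}$ edges between vertices $i$ and $j$, together with integer weights
$v_i\geq1$, at least one of which is equal to $1$. After orienting the edges,
we get the theory
\begin{equation*}
  G=\Big(\prod_iGL_{v_i}\Big)/\C^*,\qquad
  N=\bigoplus_{i\to j}\Hom(\C^{v_i},\C^{v_j}).
\end{equation*}
We write $\mcM(\Gamma)$ for its Coulomb branch, and call $\Gamma$ good if the
theory is good. Treating a vertex of weight one as the framing gives the usual
framed quiver theories. The \textbf{balance} of a vertex is
$b_i:=\sum_ja_{ij}v_j-2v_i$. When $\mcM(\Gamma)$ is regarded as a Kac-Moody
slice $\overline{\mathcal W}{}^\lambda_\mu$, the balances away from the framing
vertex are the coordinates of $\mu$.

Splitting $\Gamma$ at all of its cut vertices of weight one produces weighted
graphs that we call the \textbf{blocks} of $\Gamma$. If a graph is the union of
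two edge-disjoint subgraphs with exactly two common vertices, then the
\textbf{twist} at these vertices detaches one subgraph and reattaches it with
the two vertices exchanged. Two weighted graphs are \textbf{Whitney equivalent}
if their blocks can be matched so that corresponding blocks become isomorphic
after twists at pairs of vertices of weight one.

\begin{cor}\label{C:quiver}
Let $\Gamma$ be a good weighted graph such that
\begin{enumerate}[(i)]
  \item every vertex of weight at least two has positive balance, and
  \item no two vertices of weight at least two and balance one are joined by
  exactly two edges.
\end{enumerate}
If $\Gamma'$ is any good weighted graph, then $\mcM(\Gamma)\cong\mcM(\Gamma')$
if and only if $\Gamma$ and $\Gamma'$ are Whitney equivalent. In this case
their Higgs branches are isomorphic as well.
\end{cor}

Here the Higgs branch is the Hamiltonian reduction of $N\oplus N^*$ by $G$,
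which is a Nakajima quiver variety. The corollary follows from Theorem
\ref{T:iso} and Lemmas \ref{L:gap} and \ref{L:whitney} below.

\begin{example}
Take vertices $i,j$ of weight one and $k,l$ of weight two. For $1\leq r\leq4$,
let $\Gamma_r$ have $a_{ki}=4$, $a_{kj}=1$, $a_{li}=r$, $a_{lj}=5-r$, and no
other edges. Lemma \ref{L:gap} shows that these graphs are good, and they
satisfy (i) and (ii). They are pairwise non-isomorphic, but the only nontrivial
twist exchanges $r$ with $5-r$. Hence
\begin{equation*}
  \mcM(\Gamma_1)\cong\mcM(\Gamma_4)\not\cong\mcM(\Gamma_2)\cong\mcM(\Gamma_3).
\end{equation*}
\end{example}

The second theory in Example \ref{Ex:sharp} does not come from a weighted
graph, so the following question remains.

\begin{question}
Is Corollary \ref{C:quiver} true without conditions (i) and (ii)?
\end{question}

\subsection{Outline of paper}
Section \ref{S:combinatorics} expresses $\Delta$ in terms of hyperplane
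arrangements, and translates monopole equivalence into the language of graphs.
Section \ref{S:abelian} recalls the results we use from \cite{BFN18}, and shows
that (1) implies (2). Section \ref{S:integrable} recovers the integrable system
from the singularity, and proves the remaining implications.

\section{Combinatorics of monopole equivalence}\label{S:combinatorics}

For each rational hyperplane $H\subset\mft$, choose a primitive weight $x_H$
vanishing on $H$. If $\chi=kx_H$, set $c(\chi):=|k|$. The
\textbf{multiplicity} of $H$ is
\begin{equation*}
  n_H:=\sum_{\chi|_H=0}c(\chi)-\sum_{\alpha|_H=0}c(\alpha),
  \qquad\text{so that}\qquad 2\Delta=\sum_Hn_H|x_H|.
\end{equation*}
The functions $|x_H|$ are linearly independent, so knowing $\Delta$ is the same
as knowing all of the multiplicities. We call $H$ a \textbf{mirror} if it is
the fixed hyperplane of a reflection in $W$, or equivalently the kernel of a
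root.

\begin{lemma}\label{L:mirror}
If $H$ is a mirror, then $n_H\geq-2$ or $n_H=-4$. In the second case, the roots
vanishing on $H$ are $\pm2x_H$, and no nonzero weight of $N$ vanishes on $H$.
\end{lemma}
\begin{proof}
Exactly two roots $\pm\alpha$ vanish on $H$, and $c(\alpha)\in\{1,2\}$ because
$\alpha(\alpha^\vee)=2$. The reflection in $H$ negates the weights vanishing on
$H$, so their contribution to $n_H$ is even.
\end{proof}

For the rest of this section, let $\Gamma$ be a weighted graph with weight
vector $v$. A cocharacter $m$ is a collection of integers $m_{ir}$, where
$1\leq r\leq v_i$, up to adding a common constant. Let $(\ ,\ )$ be the
symmetric form whose matrix has diagonal entries $2$ and off-diagonal entries
$-a_{ij}$. For an integer vector $0\leq\beta\leq v$, put
\begin{equation*}
  q(\beta):=-(\beta,v-\beta)=(\beta,\beta)+\sum_ib_i\beta_i.
\end{equation*}

\begin{lemma}\label{L:gap}
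The graph $\Gamma$ is good if and only if $q(\beta)\geq2$ for all
$\beta\neq0,v$. In this case the gap is at least $2$, and it is at least $3$ if
and only if conditions (i) and (ii) of Corollary \ref{C:quiver} hold.
\end{lemma}
\begin{proof}
Given $m$ and $k\in\Z$, let $\beta^k_i$ be the number of indices $r$ with
$m_{ir}\geq k$. The distance between two integers is the number of thresholds
$k$ separating them. It follows that
\begin{equation*}
  2\Delta(m)=\sum_{\min m<k\leq\max m}q(\beta^k),
\end{equation*}
which proves the first statement.

Normalize $m$ to be zero at a vertex of weight one. Then $m\in Y_0$ if and only
if $\sum_rm_{ir}=0$ for all $i$. A nonzero $m\in Y_0$ has entries of both
signs, so the sum has at least two terms and $\Delta(m)\geq2$. Equality
requires all entries to lie in $\{0,\pm1\}$, in which case
$\beta^0=v-\beta^1$. So the gap is $2$ if and only if there is $\beta\neq0$
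with $2\beta\leq v$ and $q(\beta)=2$.

Goodness gives $b_i\geq0$. If (i) or (ii) fails, then the indicator vector of
the offending vertex or pair is such a $\beta$. Conversely, suppose $\beta$
exists and (i) holds. Since $2\beta\neq v$, we have
$2\leq q(2\beta)=4+2(\beta,\beta)$. The form is even, so $(\beta,\beta)\geq0$.
By (i), $\sum b_i\beta_i>0$, and hence $(\beta,\beta)=0$ and
$\sum b_i\beta_i=2$. This forces $\beta$ to be the indicator vector of two
vertices of balance one with $a_{ij}=2$, so (ii) fails.
\end{proof}

For the next lemma we use Whitney's theorem \cite{Whi33}: an isomorphism
between the cycle matroids of two $2$-connected graphs is induced by a sequence
of twists followed by an isomorphism of graphs.

\begin{lemma}\label{L:whitney}
Two weighted graphs give monopole equivalent theories if and only if they are
Whitney equivalent. In this case the pairs $(G,N\oplus N^*)$ are isomorphic as
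symplectic representations.
\end{lemma}
\begin{proof}
The theory of $\Gamma$ is the product of the theories of its blocks. Consider a
twist at vertices $i,j$ of weight one. Apply
$g_k\mapsto g_ig_j(g_k^{\mathsf T})^{-1}$ at the other vertices of the twisted
subgraph, and the identity elsewhere. This gives an automorphism of $G$ that
carries one representation to the other, up to dualizing some summands. So
Whitney equivalent graphs have isomorphic pairs $(G,N\oplus N^*)$, and in
particular they are monopole equivalent.

For the converse, let $\tilde\Gamma$ be the simple graph with vertices $(i,r)$,
in which $(i,r)$ and $(j,s)$ are joined by an edge labelled $a_{ij}$ when
$a_{ij}>0$, and by an edge labelled $-2$ when $i=j$ and $r\neq s$. In the
second case we call the two vertices twins. The labelled graph $\tilde\Gamma$
determines $\Gamma$. The hyperplanes with $n_H\neq0$ form the graphic
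arrangement of $\tilde\Gamma$, and the labels are their multiplicities. Hence a
monopole equivalence gives a label-preserving isomorphism of cycle matroids.

This isomorphism matches the connected components of the matroids, which are
the blocks of $\tilde\Gamma$ in the usual sense. A vertex with a twin is never
a cut vertex, so these correspond to the blocks of $\Gamma$. A block consisting
of a single edge is determined by its label. We can therefore assume that
$\tilde\Gamma$ is $2$-connected. By Whitney's theorem, it is enough to show
that every twist of $\tilde\Gamma$ either preserves its isomorphism type as a
labelled graph, or comes from a twist of $\Gamma$ at two vertices of weight
one.

Consider a twist at $y$ and $z$. We may assume that both sides have a vertex
other than $y$ and $z$, since otherwise nothing changes. Call such vertices
interior. Because $z$ is not a cut vertex, $y$ has an interior neighbour on
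each side. A twin of $y$ other than $z$ would be interior to one side and
adjacent to an interior vertex of the other, which is impossible. The same
holds for $z$. So either $y$ and $z$ both come from vertices of weight one, or
they are twins. In the first case the twist comes from $\Gamma$. In the second
case $y$ and $z$ have the same labelled neighbours, and the twist does not
change the labelled graph.
\end{proof}

\section{Monopole equivalence and abelianization}\label{S:abelian}

The goal of this section is the first implication of Theorem \ref{T:iso}.

\begin{prop}\label{P:construct}
Monopole equivalent theories have isomorphic Coulomb branches, as graded
Poisson varieties.
\end{prop}

We will place both coordinate rings in the same larger algebra and compare them
in codimension one. Let $K:=\C(\mft)$ and $B:=\C[\mft]^W$. The group algebra
$K[Y]$ has basis $\{e^m\}_{m\in Y}$, a natural action of $W$, and a Poisson
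bracket given by
\begin{equation*}
  \{f,f'\}=\{e^m,e^{m'}\}=0,\qquad\{f,e^m\}=(\partial_mf)\,e^m
  \qquad\text{for } f,f'\in K.
\end{equation*}
The \textbf{support} of $a=\sum f_me^m$ is $\Supp(a):=\{m:f_m\neq0\}$. Writing
$k_-:=\max(0,-k)$, define
\begin{equation*}
  p_H(m):=\frac{\prod_{\chi|_H=0}\chi^{\chi(m)_-}}
               {\prod_{\alpha|_H=0}\alpha^{\alpha(m)_-}},\qquad
  \eps_H:=\frac{\prod_{\chi|_H=0}\chi^{c(\chi)}}
               {\prod_{\alpha|_H=0}\alpha^{c(\alpha)}},\qquad
  u^m:=e^m\prod_Hp_H(m).
\end{equation*}
Then $\eps_H$ is a nonzero constant times $x_H^{n_H}$, we have
$w(u^m)=u^{wm}$, and
\begin{equation}\label{E:product}
  u^mu^{m'}=u^{m+m'}\prod_H\eps_H^{(|x_H(m)|+|x_H(m')|-|x_H(m+m')|)/2}.
\end{equation}
If $f\in K$ is homogeneous, we say that $fu^m$ has \textbf{degree}
$\deg f+\Delta(m)$ and \textbf{charge} $m+Y_0\in Y/Y_0$. The bracket has degree
$-1$ and charge zero.

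The next theorem collects the facts we need about the coordinate ring
$A=A(G,N)$ of $\mcM(G,N)$. The embedding in $K[Y]$ is the abelianization map,
which was proposed in \cite{BDG17}.

\begin{thm}[\cite{BFN18}]\label{T:BFN}
The ring $A$ embeds as a Poisson subalgebra of $K[Y]^W$ which contains $B$, is
graded by degree and charge, and has the following properties.
\begin{enumerate}[(a)]
  \item $A$ is finitely generated and normal, and its bracket comes from a
  symplectic form $\omega$ on the smooth locus.
  \item $A$ is free over $B$, and $K\otimes_BA\to K[Y]$ is an isomorphism.
  \item For each dominant $m\in Y$, with stabilizer $W_m$, there is a linear
  map $f\mapsto M_{m,f}$ from $\C[\mft]^{W_m}$ to $A$, homogeneous of degree
  $\Delta(m)$, such that
  \begin{equation*}
    M_{m,f}=\sum_{w\in W/W_m}w(fu^m)+(\text{lower terms}).
  \end{equation*}
  The lower terms are supported on the $W$-orbits of dominant cocharacters
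  $m'<m$ in dominance order. The ring $A$ is the direct sum of the images of
  these maps.
  \item Let $\mfp$ be a prime ideal of $\C[\mft]$, with local ring $\mcO$. Let
  $L$ be the Levi subgroup whose roots are the roots lying in $\mfp$, and let
  $N_\mfp$ be the sum of the weight spaces whose weights lie in $\mfp$. Then
  $\mcO A(G,N)=\mcO A(L,N_\mfp)$ inside $K[Y]$.
  \item Products of theories give tensor products of algebras, and trivial
  summands of $N$ have no effect on $A$.
\end{enumerate}
\end{thm}

In \cite{BFN18}, the embedding is the map $\mathbf z^*\iota_*^{-1}$ of Section
5, and parts (b) and (d) are the freeness and localization results of that
section. Part (a) is Propositions 6.8, 6.12, and 6.15. Part (c) is the
filtration of Sections 6(i) and 6(ii), with the grading of the monopole
formula. Part (e) is in Section 3(vii).

Fix any $W$-invariant Euclidean norm on $Y$. The lower terms of $M_{m,f}$ are
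supported on vectors of norm less than $\|m\|$.

\begin{lemma}\label{L:leading}
Let $a\in A$ be nonzero, and let $m$ have maximal norm in $\Supp(a)$. Then $a$
is a sum of elements $M_{m',f}$ with $\|m'\|\leq\|m\|$. If $a$ is homogeneous,
then $\deg a\geq\Delta(m)$. If $m=0$, then $a\in B$.
\end{lemma}
\begin{proof}
Decompose $a$ using Theorem \ref{T:BFN}(c), and consider the nonzero summands
$M_{m',f}$ with $\|m'\|$ maximal. Their leading terms cannot cancel, so their
orbits $Wm'$ make up the set of vectors of maximal norm in $\Supp(a)$. In
particular, one of these orbits contains $m$. All three statements follow.
\end{proof}

\begin{lemma}\label{L:local}
Let $\mfp$ be a height one prime of $\C[\mft]$, with local ring $\mcO$. If
$\mfp$ is the ideal of a mirror $H$, write $x=x_H$ and let $s$ be the
reflection in $H$.
\begin{enumerate}[(a)]
  \item If $\mfp$ is not the ideal of a mirror, then
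  $\mcO A=\bigoplus_m\mcO u^m$.
  \item If $\mfp$ is the ideal of a mirror with $n_H\geq-2$, then the
  $\mcO$-algebra $\mcO A$ is generated by the elements $u^m$ with $x(m)=0$, and
  the elements $fu^m+s(fu^m)$ with $x(m)=1$ and $f\in\mcO$.
  \item If $\mfp$ is the ideal of a mirror with $n_H=-4$, let $\alpha=2x$. Then
  $\mcO A$ is generated by the elements $e^m$ with $x(m)=0$, together with
  \begin{equation*}
    \xi=\frac{e^{\alpha^\vee}-e^{-\alpha^\vee}}{x}\quad\text{and}\quad
    \eta=\frac{e^{\alpha^\vee}+e^{-\alpha^\vee}-\kappa}{x^2},
  \end{equation*}
  where $\kappa$ is a constant that does not depend on the theory.
\end{enumerate}
\end{lemma}
\begin{proof}
Passing from $(G,N)$ to $(L,N_\mfp)$ multiplies the elements $u^m$ by units of
$\mcO$, equivariantly for the Weyl group of $L$. So by Theorem \ref{T:BFN}(d),
we can assume that $(G,N)=(L,N_\mfp)$. In case (a) the group is a torus, there
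are no lower terms, and we are done.

In the other cases, every weight is a multiple of $x$, and we take the positive
root $\alpha$ to be $x$ or $2x$. We claim that $A$ is generated by the
$M_{m,f}$ with $x(m)\in\{0,1\}$. If $x(m)=k\geq2$, write $m=m_1+\cdots+m_k$
with $x(m_i)=1$. By Equation \eqref{E:product}, the product
$M_{m_1,f}M_{m_2,1}\cdots M_{m_k,1}$ has the same leading terms as $M_{m,f}$.
The difference is supported in the interior of the segment from $m$ to $sm$, so
the claim follows from Lemma \ref{L:leading} by induction on $\|m\|$.

There are no lower terms when $x(m)=0$, or when $x(m)=1$ and $\alpha=x$. Since
$\mcO=\mcO^s\,\C[\mft]$, this proves (b) when $\alpha=x$.

If $\alpha=2x$, then $x(\alpha^\vee)=1$, so $G$ is the product of $SL_2$ and a
torus acting trivially on $N$. By Theorem \ref{T:BFN}(e) we can assume
$G=SL_2$. The lower term of $M_{\alpha^\vee,x^j}$ is then an even homogeneous
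rational function of $x$, of degree $j+n_H/2$. If this degree is at least $-1$,
then the lower term belongs to $B$ and can be removed. This finishes (b). In
case (c) we have $A=A(SL_2,0)$ by Lemma \ref{L:mirror}, and
$u^{\alpha^\vee}=e^{\alpha^\vee}/4x^2$. The generators for $j=0$ and $j=1$ are
multiples of $\eta$ and $\xi$. Those for $j\geq2$ lie in $B+B\xi+B\eta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:construct}]
Identify $(Y,W)$ with $(Y',W')$ using the monopole equivalence. The two
theories have the same mirrors and multiplicities, so $\eps_H/\eps'_H$ is a
nonzero constant depending only on the $W$-orbit of $H$. Choose square roots
$\lambda_H$ of these constants, also depending only on the orbit, with
$\lambda_H=1$ whenever $\eps_H=\eps'_H$. Set
\begin{equation*}
  g_H(m):=\lambda_H^{|x_H(m)|}\,\frac{p'_H(m)}{p_H(m)}.
\end{equation*}
If $x_H(m)=1$, then $p_H(m)p_H(-m)=\eps_H$, and so $g_H(m)g_H(-m)=1$. It
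follows that $g_H(m)=h_H^{x_H(m)}$ for all $m$, where $h_H$ is a constant times
an integer power of $x_H$. Also $w(g_H(m))=g_{wH}(wm)$. Therefore
\begin{equation*}
  \Psi(e^m):=e^m\prod_Hg_H(m)
\end{equation*}
defines a $W$-equivariant $K$-algebra automorphism of $K[Y]$. It preserves the
bracket, because $\partial_{m'}\log g_H(m)$ is symmetric in $m$ and $m'$. By
construction,
\begin{equation}\label{E:rescale}
  \Psi(u^m)=\lambda(m)\,(u')^m,\qquad\text{where }
  \lambda(m):=\prod_H\lambda_H^{|x_H(m)|}=\lambda(wm).
\end{equation}
In particular, $\Psi$ matches the two notions of degree.

We need to show that $\Psi(A)=A'$. The module $\C[\mft]A$ is free over
$\C[\mft]$, so it is the intersection of its localizations at height one
primes, and $A$ is its set of $W$-invariants. Since $\Psi^{-1}$ has the same
form as $\Psi$, it is enough to prove that $\Psi(\mcO A)\subseteq\mcO A'$ at
each height one prime. In cases (a) and (b) of Lemma \ref{L:local}, this is
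immediate from Equation \eqref{E:rescale}.

In case (c), Lemma \ref{L:mirror} shows that the two theories have the same
root $\alpha$, and that $g_H=1$. Hence $\mcO A=\mcO A'$, and $\Psi$ multiplies
each $e^m$ by a unit of $\mcO$. Let $g=\prod_{J\neq H}g_J(\alpha^\vee)$ be the
unit for $m=\alpha^\vee$. If $sJ=J\neq H$, then $J$ contains $\alpha^\vee$ and
$g_J(\alpha^\vee)=1$. The remaining hyperplanes come in pairs $J,sJ$, and
$g_{sJ}(\alpha^\vee)=s(g_J(\alpha^\vee))^{-1}$. Because $s$ acts trivially on
$\mcO/x\mcO$, we conclude that $g\equiv1$ modulo $x$. So if
$g_\pm:=(g\pm g^{-1})/2$, then $g_+-1\in x^2\mcO$ and $g_-\in x\mcO$. Thus
\begin{equation*}
  \Psi(\xi)=g_+\xi+\frac{g_-}{x}(x^2\eta+\kappa)\quad\text{and}\quad
  \Psi(\eta)=g_+\eta+\frac{g_-}{x}\,\xi+\kappa\,\frac{g_+-1}{x^2}
\end{equation*}
both belong to $\mcO A'$.
\end{proof}

\subsection{An exceptional isomorphism}\label{SS:sharp}

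We now verify the isomorphism in Example \ref{Ex:sharp}. By \cite[Theorem
3.10]{BFN19}, the variety $\mcM(GL_2,V^{\oplus4})$ is the affine Grassmannian
slice consisting of $2\times2$ matrix polynomials $t^2+Pt+R_0$ with determinant
$t^4$. Taking $R$ to be the traceless part of $R_0$ identifies it with
\begin{equation}\label{E:slice}
  \{(P,R)\in\mathfrak{sl}_2\oplus\mathfrak{sl}_2:
  \tr(PR)=0,\ 4\det R+(\det P)^2=0\}.
\end{equation}
In particular, this variety is irreducible of dimension four.

For the second theory, use coordinates $(a,x)$ on $\mft$. The hyperplanes
$a\pm x=0$ have multiplicity $1$, and $x=0$ has multiplicity $2$, with
$\eps_H=-x^2/16$. As the multiplicities are nonnegative,
$C:=\bigoplus_m\C[\mft]u^m$ is a ring. Lemma \ref{L:local} gives
$A'\subseteq C^W$, and subtracting leading terms shows that $A'=C^W$.

Introduce variables $p_1,p_2,q_1,q_2,y,z$ of weights $1,1,-1,-1,-2,2$. Put
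$a+x=p_1q_2$ and $a-x=p_2q_1$, and impose the relation $yz=-x^2/16$. Write
$[f,g]^n$ for $f^n$ if $n\geq0$, and for $g^{-n}$ if $n<0$. By Equation
\eqref{E:product}, the assignment
\begin{equation*}
  u^{(k,l)}\mapsto[p_1,q_2]^{k+l}\,[q_1,p_2]^{k-l}\,[y,z]^l
\end{equation*}
identifies $C$ with the weight zero subring. The Weyl group exchanges $p_i$
with $q_i$ and $y$ with $z$. Regard $p$ and $q$ as binary linear forms. Then
$C$ is generated by $x$ and the coefficients of the quadratic forms
\begin{equation*}
  P=pq,\qquad R=yp^2+zq^2,\qquad R_-=yp^2-zq^2.
\end{equation*}
Here $P$ and $R$ are invariant, while $x$ and $R_-$ change sign. The
discriminant of $P$ is $4x^2$, the Jacobian of $P$ and $R$ is $-4xR_-$, and
\begin{equation*}
  R_-\otimes R_-=R\otimes R-2yz\,(p^2\otimes q^2+q^2\otimes p^2).
\end{equation*}
The entries of the last term are invariant polynomials in $x$ and $P$, so they
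are polynomials in $P$. Hence $C^W$ is generated by the coefficients of $P$ and
$R$.

For the bilinear form $\langle\ ,\ \rangle$ associated to the discriminant, we
have $\langle P,R\rangle=0$, and $\langle R,R\rangle$ is a nonzero constant
times $\langle P,P\rangle^2$. After identifying quadratic forms with
$\mathfrak{sl}_2$ and rescaling $R$, we obtain a closed embedding of the
four-dimensional variety $\mcM(G',N')$ into the variety \eqref{E:slice}. This
embedding must be an isomorphism.

\section{The integrable system of a Coulomb branch}\label{S:integrable}

In this section all theories are good. Write $X=\mcM(G,N)$ and
$X'=\mcM(G',N')$. Our aim is to prove:

\begin{prop}\label{P:recover}
Suppose $\gamma(G,N)\geq3$ and $\gamma(G',N')\geq2$. If $(X,o)$ and $(X',o')$
are smoothly equivalent, then the two theories are monopole equivalent.
\end{prop}

The first step is to replace the smooth equivalence with an isomorphism that
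respects Poisson brackets and torus actions. The grading by charge gives a
faithful Poisson action of the torus $Z:=\Hom(Y/Y_0,\C^*)$ on $X$. Twice the
degree gives a commuting action of $\C^*$, which rescales the bracket. Let
$\hat Z$ be the torus of automorphisms generated by these two actions. Then
$\dim\hat Z=\dim Z+1$, and $Z$ is the identity component of the subgroup
preserving the bracket. Let $E\in\Lie\hat Z$ be the Euler vector field for the
degree, so that $L_E\omega=\omega$ and $\omega=d(\iota_E\omega)$.

\begin{lemma}\label{L:vertex}
The maximal ideal $\mfm$ of $o$ satisfies $\{\mfm,A\}\subseteq\mfm$. Every germ
of a holomorphic vector field on $X$ at $o$ vanishes at $o$, and no other point
of $X$ has this property.
\end{lemma}
\begin{proof}
By Theorem \ref{T:BFN}(c), $\mfm$ is spanned by elements of degree at least
$1$. The bracket has degree $-1$, which gives the first statement. Thus $\{o\}$
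is a symplectic leaf. By a theorem of Bellamy \cite{Bel23}, every Coulomb
branch has symplectic singularities. For such a variety, the symplectic leaves
are the connected components of the strata obtained by repeatedly taking
singular loci \cite[Theorem 2.3 and Section 3]{Kal06}. Local flows preserve
these components, so they fix $o$. Finally, $E$ vanishes only at $o$.
\end{proof}

The next lemma uses Moser's argument. Darboux theorems of this kind were proved
for quotient singularities by Namikawa \cite{Nam13}, and in general in
\cite[Appendix A]{XZ26}. Our case is short because the forms are exact.

\begin{lemma}\label{L:darboux}
If $(X,o)$ and $(X',o')$ are smoothly equivalent, then their analytic germs are
Poisson isomorphic.
\end{lemma}
\begin{proof}
Take an isomorphism of germs $X\times\C^a\to X'\times\C^b$. By Lemma
\ref{L:vertex}, the values of vector fields at the base points form the
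subspaces $\C^a$ and $\C^b$ of the Zariski tangent spaces. So $a=b$, and the
composite
\begin{equation*}
  X\to X\times\C^a\to X'\times\C^b\to X'
\end{equation*}
is an isomorphism on Zariski tangent spaces. It is therefore a closed embedding
of germs. The germs are normal and have the same dimension, so it is an
isomorphism.

We now have symplectic forms $\omega_0=d\theta_0$ and $\omega_1=d\theta_1$ on
the smooth locus of a neighbourhood $U$ of $o$. For $t\in\C$, let
$\omega_t=(1-t)\omega_0+t\omega_1$. If $\dim X=2n$, then
$\omega_t^n=F_t\,\omega_0^n$, where $F_t$ is a polynomial in $t$. By normality,
its coefficients and the function $1/F_1$ extend holomorphically to $U$. So the
polynomial $F_t(o)$ is nonzero at $t=0$ and $t=1$. Choose a smooth path from
$0$ to $1$ avoiding its zeros. After shrinking $U$, the form $\omega_t$ is
nondegenerate for all $t$ near this path.

Define $v_t$ by $\iota_{v_t}\omega_t=\theta_0-\theta_1$. By normality, this
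extends to a holomorphic family of vector fields on $U$, and these vanish at
$o$ by Lemma \ref{L:vertex}. Hence their flow $\phi_t$ is defined near $o$
along the entire path. Cartan's formula shows that $\phi_t^*\omega_t$ is
constant, so $\phi_1^*\omega_1=\omega_0$.
\end{proof}

\begin{lemma}\label{L:maximal}
Suppose $\gamma(G,N)\geq2$. If $S\supseteq\hat Z$ is a torus acting faithfully
on $X$ and rescaling the bracket, then $S=\hat Z$.
\end{lemma}
\begin{proof}
The vector fields $v\in\Lie S$ preserving $\omega$ form a subspace of
codimension one. For such a $v$, the form $\sigma=\iota_v\omega$ is closed and
$Z$-invariant, and $L_E\sigma=\sigma$. Therefore $\sigma=df$, where
$f=\iota_E\sigma$. By normality $f$ is regular on $X$, and it has charge zero
and degree one. The map $v\mapsto f$ is injective.

Since the gap is at least $2$, Theorem \ref{T:BFN}(c) shows that the functions
of charge zero and degree one are the elements of $(\mft^*)^W$. This space has
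dimension $\dim Z$, so $\dim S\leq\dim Z+1$.
\end{proof}

We next apply the standard conjugacy argument for tori in a pro-algebraic
group. For general results on torus actions on symplectic singularities, see
\cite{NO25}.

\begin{lemma}\label{L:linearize}
Suppose both gaps are at least $2$, and $(X,o)$ and $(X',o')$ are smoothly
equivalent. Then there is a Poisson isomorphism $A'\to A$ which carries
$\hat Z'$ to $\hat Z$. It restricts to a degree-preserving isomorphism between
the subalgebras of charge zero.
\end{lemma}
\begin{proof}
Use Lemma \ref{L:darboux} to identify both completed local rings with one
Poisson algebra $\hat A$. By Lemma \ref{L:vertex}, the bracket descends to
$\hat A/\mfm^k$. Let $\mcH_k$ be the algebraic group of pairs $(g,c)$, where
$c\in\C^*$ and $g$ is an automorphism of $\hat A/\mfm^k$ that multiplies the
bracket by $c$. The images of $\mcH_l$ in $\mcH_k$ stabilize, as $l$ grows, to
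a closed subgroup $\mcG_k$. For $k\geq2$, the map $\mcG_{k+1}\to\mcG_k$ is
surjective with unipotent kernel. Both $\hat Z$ and $\hat Z'$ embed compatibly
in these groups.

Choose a maximal torus $S_2\subseteq\mcG_2$ containing $\hat Z$. Given $S_k$,
its preimage in $\mcG_{k+1}$ is connected and solvable. So the preimage has a
maximal torus $S_{k+1}\supseteq\hat Z$, which maps isomorphically to $S_k$. In
the limit we get a torus acting faithfully on $\hat A$. It commutes with the
contracting $\C^*$-action, so it acts on the subalgebra of $\C^*$-finite
vectors, which is $A$. By Lemma \ref{L:maximal}, this torus is $\hat Z$. Thus
$\hat Z$ is a maximal torus in every $\mcG_k$, and so is $\hat Z'$.

Now choose $g_2\in\mcG_2$ conjugating $\hat Z'$ to $\hat Z$. Given $g_k$, any
lift to $\mcG_{k+1}$ conjugates $\hat Z'$ to a maximal torus in the preimage of
$\hat Z$. We can correct the lift by an element of the unipotent kernel so that
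this torus is $\hat Z$. The limit is an automorphism of $\hat A$ conjugating
$\hat Z'$ to $\hat Z$. Taking finite vectors for the two tori gives an
isomorphism $A'\to A$. After composing with an element of $\hat Z$, it
preserves the bracket.

This isomorphism carries $Z'$ to $Z$. It also carries $E'$ to an element of
$E+\Lie Z$, because $L_{E'}\omega'=\omega'$. The last statement follows.
\end{proof}

For the rest of the section, assume the hypotheses of Proposition
\ref{P:recover}, and identify $A'$ with $A$ using Lemma \ref{L:linearize}. The
gap condition now lets us recognize the integrable system from its quadratic
Hamiltonians.

\begin{lemma}\label{L:system}
The subalgebras $B$ and $B'$ of $A$ are equal.
\end{lemma}
\begin{proof}
Let $Q\in B$ be a nondegenerate $W$-invariant quadratic form on $\mft$. Then
\begin{equation*}
  \Big\{Q,\sum_mf_me^m\Big\}=\sum_m(\partial_mQ)f_me^m,
\end{equation*}
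and $\partial_mQ\neq0$ for $m\neq0$. By Lemma \ref{L:leading}, the Poisson
centralizer of $Q$ in $A$ is $B$. In the same way, $B'$ is the centralizer of a
quadratic form $Q'\in B'$.

The element $Q'$ has charge zero and degree two for the second theory, and
hence also for the first. Since $\Delta\geq3$ on $Y_0\setminus\{0\}$, Theorem
\ref{T:BFN}(c) implies that $Q'\in B$. So $B$ centralizes $Q'$, which gives
$B\subseteq B'$. But then $B'$ centralizes $Q$, so $B'\subseteq B$.
\end{proof}

The cocharacter lattice can be read off as the joint spectrum of this system.

\begin{lemma}\label{L:lattice}
There is an isomorphism $\tau:Y\to Y'$ such that $\tau W\tau^{-1}=W'$ and
$\tau(\Supp(a))=\Supp'(a)$ for all $a\in A$.
\end{lemma}
\begin{proof}
Let $F$ be the fraction field of $B=B'$. The fields $K$ and $K'$ are Galois
extensions of $F$ with groups $W$ and $W'$. Embed both in an algebraic closure
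$\bar F$. For $b\in B$, the operator $\{b,\cdot\}$ on $A$ is $B$-linear, so it
extends $\bar F$-linearly to $\bar F\otimes_BA$. By Theorem \ref{T:BFN}(b),
\begin{equation*}
  \bar F\otimes_BA=\bigoplus_{m\in Y}\bar Fe^m,
\end{equation*}
and this operator acts on $e^m$ by the scalar $\partial_mb$.

The map $m\mapsto\partial_m|_B$ is an additive map from $Y$ to
$\Hom_\C(B,\bar F)$. It is injective, as we see by evaluating at $Q$. Its image
is the set of joint eigenvalues of the operators $\{b,\cdot\}$, and $\Supp(a)$
corresponds to the set of eigenvalues occurring in $1\otimes a$. These
descriptions involve only the pair $B\subset A$. They apply equally to the
second theory, and so give an isomorphism $\tau$ which matches supports.

Finally, the Galois group of $\bar F/F$ acts on $\Hom_\C(B,\bar F)$. An element
restricting to $w\in W$ on $K$ sends $\partial_m|_B$ to $\partial_{wm}|_B$. So
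the image of the Galois group in the automorphism group of the lattice of
eigenvalues is both $W$ and $W'$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:recover}]
Identify $(Y,W)$ with $(Y',W')$ by Lemma \ref{L:lattice}, and use the same
invariant norm for both theories. It remains to show that $\Delta=\Delta'$.

Let $m$ be dominant for $G$, and let $m^*$ be the dominant element of $-Wm$.
The elements $M_{m,1}$ and $M_{m^*,1}$ of the first theory are weight vectors
for $\hat Z=\hat Z'$, so they are homogeneous for the second theory as well.
Their product has charge zero, so its two degrees agree. The vectors $m$ and
$-m$ have maximal norm in their respective supports. Applying Lemma
\ref{L:leading} to the second theory, we get
\begin{equation*}
  2\Delta(m)=\deg'M_{m,1}+\deg'M_{m^*,1}\geq\Delta'(m)+\Delta'(-m)=2\Delta'(m).
\end{equation*}
Hence $\Delta\geq\Delta'$. The same argument with the theories exchanged gives
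the opposite inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:iso}]
Proposition \ref{P:construct} shows that (1) implies (2), and (2) clearly
implies (3). By Lemma \ref{L:vertex}, an isomorphism of varieties must match
the vertices, so (3) implies (4). Proposition \ref{P:recover} shows that (4)
implies (1).
\end{proof}

\end{document}
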